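\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introtheorem}{Main theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Vjoint}{V_{\mathrm{joint}}}
\newcommand{\Vprod}{V_{\mathrm{prod}}}

\title{Persuasion by Parts via Centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{persuasion by parts}, a receiver cares about a sum of independent coordinates, and each coordinate is observed by its own source, which signals independently of the others. Let \(\Vprod(g)\) and \(\Vjoint(g)\) be the best probabilities of action with and without this restriction, for a receiver with decision function \(g\). Jia, Wang, and Xu proved that \(\Vprod(g) \ge \frac{1}{144}\Vjoint(g)^2\), and that one experiment achieves \(c_\varepsilon \Vjoint(g)^{2+\varepsilon}\) for all \(g\) and all \(\varepsilon > 0\) at once.

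We give a simpler proof of both statements, and it improves the first to
\[
  \Vprod(g) \;\ge\; \frac{1}{64}\,\Vjoint(g)^2 .
\]
The new step is to center each coordinate at its conditional mean on the event where a joint experiment persuades. A two-line estimate then controls all partial sums at a common scale, and the hardest part of the original proof becomes a standard first-passage argument. For unknown \(g\), a count of rare independent events replaces the original negative-moment bound.
\end{abstract}

\section{Introduction}

Bayesian persuasion, as formulated by Emir Kamenica and Matthew Gentzkow~\cite{KG}, asks what a designer can gain by choosing what a receiver learns. The designer's tool is \emph{pooling}: when good and bad states share a signal, the surplus of the good states pays for the deficit of the bad ones.

Shuyuan Jia, Kangning Wang, and Renzhe Xu~\cite{JWX} recently asked what is left of this tool when the state is divided among several observers. Think of a fund with \(n\) unrelated holdings and an investor who cares only about their total worth. The manager sets the rating rules, but each holding is rated by an appraiser who sees no other holding. They call this model \emph{persuasion by parts}, and they prove that, up to a constant, the probability of persuasion is at worst squared, however large \(n\) is.

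Their proof rests on a \emph{capacity lemma}, which requires a delicate comparison of the tails of several overlapping sums of coordinates. This note addresses the following question:
\begin{quote}
\emph{Is there a more direct reason why dividing the state among any number of sources costs only a square?}
\end{quote}

\subsection{Model and notation}

We use the model of~\cite{JWX}. The \emph{coordinates} \(X_1,\ldots,X_n\) are independent integrable real random variables. Their joint law \(P\) is the \emph{product prior}, and \(X := \sum_i X_i\). For \(I \subseteq [n] := \{1,\ldots,n\}\), put \(X_I := \sum_{i \in I} X_i\). The partial sums \(X_{\le k}\), \(X_{>k}\), and \(X_{-i} := X - X_i\) are special cases. We write \(z_+ := \max\{z,0\}\) and \(\E[Z;A] := \E[Z\1_A]\). Events may depend on auxiliary randomness as well as on the coordinates.

\begin{definition}[Experiments and values]
A \emph{joint experiment} \(\Pi\) draws a signal \(S\) from a distribution depending on \((X_1,\ldots,X_n)\), and induces the posterior mean \(Y_\Pi := \E[X \mid S]\). It is a \emph{product experiment} if \(S = (S_1,\ldots,S_n)\), where \emph{source \(i\)} generates \(S_i\) from \(X_i\) and independent private randomness. A \emph{decision function} is a nondecreasing \(g\colon \R \to [0,1]\). We set
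\[
  V_\Pi(g) := \E[g(Y_\Pi)], \qquad
  \Vprod(g) := \sup_{\Pi \text{ product}} V_\Pi(g), \qquad
  \Vjoint(g) := \sup_{\Pi \text{ joint}} V_\Pi(g).
\]
For a \emph{cutoff} \(t \in \R\), the argument \(t\) stands for the function \(y \mapsto \1_{\{y \ge t\}}\).
\end{definition}

For a product experiment, independence gives \(Y_\Pi = \sum_i \E[X_i \mid S_i]\). For a joint experiment, the event \(A = \{Y_\Pi \ge t\}\) satisfies \(\E[X \mid A] = \E[Y_\Pi \mid A] \ge t\) whenever \(\Pp(A) > 0\). This is the only property of joint experiments that we need.

\begin{definition}[Pooling experiment]
Given measurable functions \(w_i\colon \R \to [0,1]\), let source \(i\) send a special \emph{pool signal} with probability \(w_i(X_i)\) and reveal \(X_i\) otherwise. The pool has \emph{mass} \(s_i := \E[w_i(X_i)]\). If \(s_i > 0\), the posterior mean of \(X_i\) at the pool signal is \(\E[w_i(X_i)X_i]/s_i\). We write \(N\) for the number of sources that pool. The choice \(w_1 = \cdots = w_n = 0\) is \emph{full revelation}.
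\end{definition}

\subsection{Our results}

We reprove the main theorem of~\cite{JWX}, with a better constant in its first part.

\begin{introtheorem}[Guarantees for persuasion by parts]
Let \(P\) be any product prior.
\begin{enumerate}
\item[(i)] (Theorem~\ref{thm:known}.) Every decision function \(g\) satisfies \(\Vprod(g) \ge \frac{1}{64}\Vjoint(g)^2\).
\item[(ii)] (Theorem~\ref{thm:universal}.) Some product experiment \(\Pi\), depending only on \(P\), satisfies \(V_\Pi(g) \ge c_\varepsilon \Vjoint(g)^{2+\varepsilon}\) for all decision functions \(g\) and all \(\varepsilon > 0\). The constant \(c_\varepsilon > 0\) depends on \(\varepsilon\) alone.
\end{enumerate}
\end{introtheorem}

The constant in Part~(i) was \(1/144\) in~\cite{JWX}. For cutoffs we obtain \(1/16\) in place of \(1/36\). In Part~(ii) we also recover their sharper bound, in which the loss relative to the square is sub-polynomial. The proof is self-contained and uses only independence, Markov's inequality, and union bounds.

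\subsection{Technical overview}

\paragraph{Centering (Section~\ref{sec:known}).}
Suppose a joint experiment persuades on an event \(A\) of probability \(q\). Subtract \(\E[X_i \mid A]\) from each coordinate, so that it suffices to reach the cutoff \(0\). Now \emph{every} partial sum has mean zero on \(A\). With \(U := \E[X_+]\) and \(H := 2U/q^2\), it follows at once that each partial sum has expected positive part at most \(qH/2\), and is at least \(-H\) with probability at least \(q/2\).

Stop the partial sums when they first exceed \(H\). The two bounds show that either full revelation succeeds with probability of order \(q^2\), or at least half of \(U\) comes from single coordinates exceeding \(H\). In the second case, each source spends its share of this excess on a small pool.

\paragraph{What centering removes.}
In~\cite{JWX}, each coordinate is capped at its own target, a quantile of \(-X_{-i}\) shifted by the cutoff. Quantiles are not additive, so these targets must be reconciled with the prefix and suffix sums. That is the longest step of their capacity lemma. It uses a stopping time defined by conditional success probabilities, a Lipschitz surplus function for each suffix, and an intersection of three events for each index and each value of the prefix.

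Conditional means are additive, so we have nothing to reconcile: one cap serves all coordinates, and we stop the partial sums themselves. Our pools are given by a formula, so we also need neither pooling capacities nor the balance and rearrangement argument that bounds them.

\paragraph{Counting marked sources (Section~\ref{sec:universal}).}
For unknown \(g\), each source picks one of the dyadic single-cutoff experiments at random, as in~\cite{JWX}. Only a source that would pool at some level can interfere with the level we want. There are \(k\) or more such sources with probability at most \(1/k!\), and each stays out of the way with probability at least \(1/2\). This replaces their conditional product bound. A single cutoff reduction serves both parts of the theorem, where they use two.

\subsection{Related work}

\paragraph{Persuasion with separate sources.}
The only earlier proof of the main theorem that we know is in~\cite{JWX}, and we keep its outer design. The following ideas are theirs: the integration in Lemma~\ref{lem:reduction}; the choice between full revelation and sparse pooling, with quantile targets and a union bound; paying for a pool's deficit with the surplus of large values; and the dyadic mixture of Definition~\ref{def:universal}. Our contributions are the centering with Lemma~\ref{lem:partial}, the resulting proof of Lemma~\ref{lem:surplus}, the explicit pools, and the counting in Section~\ref{sec:count}. Independent signaling for a receiver who selects one option, rather than summing, was studied earlier by Shaddin Dughmi and Haifeng Xu~\cite{DX} and by Niloufar Mirzavand Boroujeni, Krishnamurthy Iyer, and William L.~Cooper~\cite{MIC}.

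\paragraph{Sums of independent random variables.}
Splitting a sum at a first passage into a prefix, one jump, and an independent suffix is the classical method behind the inequalities of Ottaviani and of J{\o}rgen Hoffmann-J{\o}rgensen~\cite{HJ}. Pawe{\l} Hitczenko and Stephen Montgomery-Smith~\cite{HMS} apply such inequalities to sums with the \emph{L\'evy property}, meaning that the full sum controls the tails of all partial sums. They also use the standard factorial bound on the number of rare independent events. Lemma~\ref{lem:partial} can be read as a one-sided substitute for the L\'evy property. Treating large coordinates separately is also the core--tail method of auction theory~\cite{LY}, as~\cite{JWX} points out.

\paragraph{Conditional means on a tail event.}
When \(A\) is an upper tail of \(X\), the numbers \(\E[X_i \mid A]\) are known in risk management as expected-shortfall contributions; see Dirk Tasche~\cite{Tasche}. They appear in~\cite{JWX} in the proof of the baseline bound \(\Vprod(t) \ge \Vjoint(t)^n\), but not in the proof of the quadratic bound.

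\section{Known decision functions}
\label{sec:known}

This section proves Part~(i) of the main theorem.

\begin{theorem}[Quadratic guarantee]
\label{thm:known}
For all product priors, cutoffs \(t\), and decision functions \(g\),
\[
  \Vprod(t) \;\ge\; \frac{1}{16}\,\Vjoint(t)^2
  \qquad\text{and}\qquad
  \Vprod(g) \;\ge\; \frac{1}{64}\,\Vjoint(g)^2 .
\]
\end{theorem}

Since \(V_\Pi(g) \ge g(t)V_\Pi(t)\) for every \(t\), it is enough to find one good cutoff for \(g\). The next lemma restates the calculation of~\cite[Lemma~2.2]{JWX} in a form that we can reuse in Section~\ref{sec:universal}.

\begin{lemma}[Cutoff reduction]
\label{lem:reduction}
If \(v := \Vjoint(g) > 0\), there are a cutoff \(t\) and an event \(A\) such that \(g(t)\,\Pp(A)^2 \ge v^2/4\) and \(\E[X \mid A] \ge t\).
\end{lemma}

\begin{proof}
Let \(M \le 1\) be the supremum of \(g(t)\,\Pp(Y_\Pi \ge t)^2\) over cutoffs \(t\) and joint experiments \(\Pi\). For \(u \in (0,1)\), monotonicity of \(g\) gives
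\[
  \Pp\bigl(g(Y_\Pi) > u\bigr) \;=\; \sup_{t:\, g(t) > u} \Pp(Y_\Pi \ge t) \;\le\; \min\bigl\{1, \sqrt{M/u}\bigr\},
\]
where an empty supremum is \(0\). Integrating over \(u\) gives \(v \le 2\sqrt{M} - M\). Hence \(M > 0\), and so \(M > v^2/4\). Choose \(t\) and \(\Pi\) with \(g(t)\,\Pp(Y_\Pi \ge t)^2 > v^2/4\), and take \(A = \{Y_\Pi \ge t\}\).
\end{proof}

\subsection{Centering and sparse pooling}

Fix an event \(A\) with \(q := \Pp(A) > 0\). We look for a pooling experiment whose posterior mean reaches \(\E[X \mid A]\). Shifting a coordinate by a constant shifts its posterior means by the same constant. We may therefore replace \(X_i\) by \(X_i - \E[X_i \mid A]\), and assume from now on in this section that
\begin{equation}
  \E[X_I; A] \;=\; 0 \qquad\text{for every } I \subseteq [n].
  \label{eq:center}
\end{equation}
The cutoff to reach is then \(0\). Define
\[
  p := \Pp(X \ge 0), \qquad
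  U := \E[X_+], \qquad
  H := \frac{2U}{q^2}, \qquad
  U_i := \E\bigl[(X_i - H)_+\bigr], \qquad
  T := \sum_{i=1}^n U_i .
\]

\begin{lemma}[Partial-sum lemma]
\label{lem:partial}
If \(U > 0\), then every \(I \subseteq [n]\) satisfies
\[
  \E\bigl[(X_I)_+\bigr] \;\le\; \frac{qH}{2}
  \qquad\text{and}\qquad
  \Pp(X_I \ge -H) \;\ge\; \frac{q}{2}.
\]
\end{lemma}

\begin{proof}
For every constant \(z \ge 0\), Eq.~\eqref{eq:center} gives
\[
  qz \;=\; \E\bigl[z + X_{[n] \setminus I};\, A\bigr] \;\le\; \E\bigl[(z + X_{[n] \setminus I})_+\bigr].
\]
Thus \(qz_+ \le \E[(z + X_{[n] \setminus I})_+]\) for all real \(z\). Integrate over the law of \(X_I\). By independence, the result is \(q\,\E[(X_I)_+] \le U\), which is the first bound.

By Eq.~\eqref{eq:center} again, \(\E[(-X_I)_+; A] = \E[(X_I)_+; A] \le qH/2\). Markov's inequality gives \(\Pp(A \cap \{X_I < -H\}) \le q/2\), and the second bound follows because \(\Pp(A) = q\).
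\end{proof}

The next lemma says that when full revelation rarely succeeds, the surplus \(U\) comes from single large coordinates. Its proof is in Section~\ref{sec:surplus}.

\begin{lemma}[Surplus lemma]
\label{lem:surplus}
If \(U > 0\), then \(U \le T + 3Hp\). Equivalently, \(T \ge (1 - 6p/q^2)\,U\).
\end{lemma}

We now turn this surplus into pools. The statement below does not depend on the centering.

\begin{lemma}[Single-cutoff experiment]
\label{lem:single}
For every event \(A\) of probability \(q > 0\), there is a pooling experiment \(\Pi\) with
\[
  \E[N] \;\le\; \frac{q}{4}
  \qquad\text{and}\qquad
  \Pp\bigl(Y_\Pi \ge \E[X \mid A],\ N \le 1\bigr) \;\ge\; \frac{q^2}{16}.
\]
\end{lemma}

\begin{proof}
Center as above. If \(p \ge q^2/16\), use full revelation. Otherwise \(U > 0\), since \(U = 0\) would force \(X = 0\) almost surely on \(A\), and hence \(p \ge q\). Lemma~\ref{lem:surplus} then gives \(T \ge U/2\). So the shares \(\alpha_i := U_i/(2T)\) satisfy \(\sum_i \alpha_i = 1/2\) and \(\alpha_i U \le U_i\).

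\emph{Step 1: Targets.}
Let \(h_i\) be the least real number with \(\Pp(X_{-i} \ge -h_i) \ge q/2\). Lemma~\ref{lem:partial} gives \(h_i \le H\). By minimality, \(\Pp(X_{-i} > -h_i) \le q/2\), so the event
\[
  F_i \;:=\; A \cap \{X_{-i} \le -h_i\}
\]
has probability at least \(q/2\). On \(F_i\) we have \(X_i - h_i \ge X\).

\emph{Step 2: Pools.}
Source \(i\) pools its values above \(H\) with an \(\alpha_i\) fraction of \(F_i\). That is, set
\[
  w_i(x) \;:=\;
  \begin{cases}
    1 & \text{if } x > H,\\
    \alpha_i\,\Pp(F_i \mid X_i = x) & \text{if } x \le H.
  \end{cases}
\]
This pool has mass at least \(\alpha_i \Pp(F_i) \ge \alpha_i q/2\). Every event \(F \subseteq A\) satisfies \(\E[X;F] = -\E[X; A \setminus F] \ge -U\), so
\[
  \E\bigl[w_i(X_i)(X_i - h_i)\bigr]
  \;\ge\; U_i + \alpha_i\,\E\bigl[X;\, F_i \cap \{X_i \le H\}\bigr]
  \;\ge\; U_i - \alpha_i U \;\ge\; 0 .
\]
Multiply \(w_i\) by a constant in \([0,1]\) to make its mass exactly \(s_i := \alpha_i q/2\). Whenever source \(i\) pools, its posterior mean is at least \(h_i\). Moreover, \(\E[N] = \sum_i s_i = q/4\).

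\emph{Step 3: Success.}
With probability at least \(q/2 - q/4\), we have \(X_{-i} \ge -h_i\) and no source other than \(i\) pools. Independently of this, source \(i\) pools with probability \(s_i\). When both happen, \(N = 1\) and \(Y_\Pi \ge h_i + X_{-i} \ge 0\). These events are disjoint for different \(i\), and their total probability is at least \(\sum_i s_i \cdot q/4 = q^2/16\).
\end{proof}

Theorem~\ref{thm:known} follows. For a cutoff \(t\), apply Lemma~\ref{lem:single} to the event \(\{Y_\Pi \ge t\}\), for each joint experiment \(\Pi\) that gives it positive probability. For a decision function with \(v := \Vjoint(g) > 0\), apply it to the event of Lemma~\ref{lem:reduction}, which yields \(\Vprod(g) \ge g(t)\,\Pp(A)^2/16 \ge v^2/64\).

\subsection{Proof of the surplus lemma}
\label{sec:surplus}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Let \(\tau\) be the first \(k \in [n]\) with \(X_{\le k} > H\), or \(\infty\) if there is none. If \(\tau = \infty\), then \(X \le H\). If \(\tau = k\), the first \(k-1\) coordinates sum to at most \(H\), so \(X \le 2H + (X_k - H)_+ + X_{>k}\). In both cases,
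\begin{equation}
  X_+ \;\le\; 2H\,\1_{\{X \ge 0\}} + \sum_{i=1}^n (X_i - H)_+ + \sum_{k=1}^n \1_{\{\tau = k\}}\,(X_{>k})_+ .
  \label{eq:passage}
\end{equation}
Lemma~\ref{lem:partial} gives \(\E[(X_{>k})_+] \le H\,\Pp(X_{>k} \ge -H)\). Since \(X_{>k}\) is independent of \(\{\tau = k\}\),
\[
  \E\bigl[(X_{>k})_+;\, \tau = k\bigr]
  \;\le\; H\,\Pp(\tau = k,\ X_{>k} \ge -H)
  \;\le\; H\,\Pp(\tau = k,\ X \ge 0).
\]
These terms sum to at most \(Hp\). Taking expectations in Eq.~\eqref{eq:passage} gives \(U \le 2Hp + T + Hp\).
\end{proof}

\section{Unknown decision functions}
\label{sec:universal}

We now prove Part~(ii), in the sharper form of~\cite[Theorem~3.1]{JWX}. The coordinates are no longer centered.

\begin{theorem}[Universal guarantee]
\label{thm:universal}
There is an absolute constant \(C\) such that every product prior admits a product experiment \(\Pi\) with the following property. For each decision function \(g\) with \(v := \Vjoint(g) > 0\),
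\[
  V_\Pi(g) \;\ge\; \frac{v^2}{16}\,\exp\Bigl(-\frac{C\Lambda}{\ln(\ee + \Lambda)}\Bigr),
  \qquad\text{where } \Lambda := \ln(\ee/v).
\]
Consequently, \(V_\Pi(g) \ge c_\varepsilon v^{2+\varepsilon}\) for all \(\varepsilon > 0\), with \(c_\varepsilon > 0\) depending on \(\varepsilon\) alone.
\end{theorem}

\subsection{The universal experiment}

For \(j \ge 1\), let \(A_j\) be the top \(2^{-j}\) mass of \(X\), with ties broken at random. Thus \(\Pp(A_j) = 2^{-j}\) and \(\{X > r_j\} \subseteq A_j \subseteq \{X \ge r_j\}\) for some real \(r_j\). Put \(t_j := \E[X \mid A_j]\). Any event \(A\) with \(\Pp(A) \ge 2^{-j}\) satisfies
\begin{equation}
  \E[X \mid A] \;\le\; r_j + 2^j\,\E\bigl[(X - r_j)_+\bigr] \;=\; t_j .
  \label{eq:top}
\end{equation}
Let \(\Pi_j\) be the experiment of Lemma~\ref{lem:single} for \(A_j\), and let \(w_{ij}\) be its pooling function for source \(i\).

\begin{definition}[Universal experiment]
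\label{def:universal}
Put \(\lambda_0 := 1/2\) and \(\lambda_j := 1/(2j(j+1))\) for \(j \ge 1\); these sum to \(1\). In the experiment \(\Pi\), source \(i\) privately does the following.
\begin{enumerate}
\item For each \(j \ge 1\), it draws a bit \(\xi_{ij}\) that equals \(1\) with probability \(w_{ij}(X_i)\).
\item Independently of \(X_i\) and the bits, it draws a level \(L_i\) with \(\Pp(L_i = j) = \lambda_j\).
\item If \(L_i = j \ge 1\) and \(\xi_{ij} = 1\), it sends a pool signal labeled \(j\). Otherwise it reveals \(X_i\).
\end{enumerate}
\end{definition}

This product experiment depends only on \(P\). Because \(L_i\) is independent of \((X_i, \xi_{ij})\), the pool signal labeled \(j\) has the same posterior mean as the pool signal of source \(i\) in \(\Pi_j\). We run \(\Pi_j\) on the same probability space by letting source \(i\) pool exactly when \(\xi_{ij} = 1\).

\subsection{Counting marked sources}
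\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Call source \(i\) \emph{marked} if \(\xi_{ij} = 1\) for some \(j\), and let \(K\) be the number of marked sources. Sources are marked independently, and Lemma~\ref{lem:single} gives \(\E[K] \le \sum_{j \ge 1} 2^{-j}/4 = 1/4\). A union bound over sets of \(k\) sources yields
\[
  \Pp(K \ge k) \;\le\; \frac{\E[K]^k}{k!} \;\le\; \frac{4^{-k}}{k!}.
\]

\emph{Step 1: One level.}
Fix \(j \ge 1\), and let \(k\) be the least integer with \(k! \ge 4^j\). Then \(k \ge 3\), so \(\Pp(K \ge k) \le 4^{-j}/64\). By Lemma~\ref{lem:single}, the following event has probability at least \(4^{-j}/16 - 4^{-j}/64 \ge 4^{-j}/32\):
\[
  Y_{\Pi_j} \ge t_j, \qquad \text{at most one source pools in } \Pi_j, \qquad K < k .
\]
Condition on coordinates and bits for which it occurs. With probability at least \(\lambda_j 2^{-k}\), the source that pools in \(\Pi_j\), if there is one, draws level \(j\), and all other marked sources draw level \(0\). Unmarked sources always reveal, so in this case \(Y_\Pi = Y_{\Pi_j} \ge t_j\).

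The bound \(k! \ge (k/\ee)^k\) shows that \(k = O(j/\ln(\ee + j))\). Hence, for an absolute constant \(C_0\),
\begin{equation}
  V_\Pi(t_j) \;\ge\; \frac{\lambda_j 2^{-k}}{32}\,4^{-j}
  \;\ge\; 4^{-j}\exp\Bigl(-\frac{C_0\, j}{\ln(\ee + j)}\Bigr).
  \label{eq:level}
\end{equation}

\emph{Step 2: Choosing the level.}
Given \(g\), take \(t\) and \(A\) from Lemma~\ref{lem:reduction}, and put \(q := \Pp(A)\). Since \(g(t) \le 1\), we have \(q \ge v/2\). Choose \(j \ge 1\) with \(q/2 \le 2^{-j} \le q\). Then \(t \le t_j\) by Eq.~\eqref{eq:top}, and
\[
  g(t)\,4^{-j} \;\ge\; \frac{g(t)\,q^2}{4} \;\ge\; \frac{v^2}{16},
  \qquad
  j \;\le\; \log_2(4/v) \;\le\; 2\Lambda .
\]
Now use \(V_\Pi(g) \ge g(t)\,V_\Pi(t_j)\) and Eq.~\eqref{eq:level}. Since \(x/\ln(\ee + x)\) increases on \([0,\infty)\), this proves the first claim with \(C = 2C_0\). The second claim follows because \(C\Lambda/\ln(\ee + \Lambda) - \varepsilon\Lambda\) is bounded above on \(\Lambda \ge 1\), and \(\ee^{-\varepsilon\Lambda} = (v/\ee)^{\varepsilon}\).
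\end{proof}

\section{Concluding remarks}

After centering, both alternatives in the proof rest on one fact: every partial sum is at least \(-H\) with probability at least \(q/2\). Applied to \(X_{>k}\), it lets full revelation complete a high prefix. Applied to \(X_{-i}\), it lets a single pool built from values above \(H\) reach the cutoff.

\paragraph{The best constant.}
Let \(\rho(q)\) be the infimum of \(\Vprod(t)\) over instances with \(\Vjoint(t) \ge q\). Theorem~\ref{thm:known} and the two-source example of~\cite[Theorem~4.1]{JWX} give \(q^2/16 \le \rho(q) \le q^2\) for \(q \in (0,1)\). We do not settle their question of whether \(\rho(q)/q^2 \to 1\) as \(q \to 0\).

\paragraph{Computation and limitations.}
The polynomial-time implementation and the impossibility results in~\cite{JWX} are separate from the main theorem, and we have not revisited them.

\section*{AI methodology and disclosure}

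The arguments and the text of this note were produced by an AI system, Claude. They have not been refereed or formally verified.

\begin{thebibliography}{9}
\small

\bibitem{DX}
Shaddin Dughmi and Haifeng Xu.
Algorithmic Bayesian persuasion.
In \emph{Proceedings of STOC}, 2016. arXiv:1503.05988.

\bibitem{HMS}
Pawe{\l} Hitczenko and Stephen Montgomery-Smith.
Measuring the magnitude of sums of independent random variables.
\emph{Annals of Probability}, 29(1):447--466, 2001. arXiv:math/9909054.

\bibitem{HJ}
J{\o}rgen Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
\emph{Studia Mathematica}, 52:159--186, 1974.

\bibitem{JWX}
Shuyuan Jia, Kangning Wang, and Renzhe Xu.
Persuasion by parts.
arXiv:2611.02845, 2026.

\bibitem{KG}
Emir Kamenica and Matthew Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem{LY}
Xinye Li and Andrew Chi-Chih Yao.
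On revenue maximization for selling multiple independently distributed items.
\emph{Proceedings of the National Academy of Sciences}, 110(28):11232--11237, 2013.

\bibitem{MIC}
Niloufar Mirzavand Boroujeni, Krishnamurthy Iyer, and William L.~Cooper.
Decentralized signaling mechanisms.
arXiv:2504.14163, 2025.

\bibitem{Tasche}
Dirk Tasche.
Expected shortfall and beyond.
\emph{Journal of Banking \& Finance}, 26(7):1519--1533, 2002.

\end{thebibliography}

\end{document}
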